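\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The harmonic mapping problem for convex domains in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two bounded convex domains in $\R^n$, $n\ge3$, are related by a harmonic diffeomorphism. We characterize, by an integral condition on the boundary, the convex domains which are bi-Lipschitz harmonic images of the unit ball. All convex domains with $C^{1,\alpha}$ boundary are among them. In contrast with the planar case, no quasiconformal harmonic mapping takes the ball onto a convex domain with an edge, such as a cube.
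\end{abstract}
\maketitle

\section{Introduction}

Points of $\R^n$ are written as $x=(x',x_n)$, and $e_1,\dots,e_n$ is the standard basis. Let $B$ be the open unit ball, $S=\partial B$, and let $\sigma$ be the rotation invariant probability measure on $S$. A mapping is \emph{harmonic} when each of its coordinates is a harmonic function. For an integrable function $u$ on $S$ we put
\[
P[u](x)=\int_S P(x,\xi)u(\xi)\,d\sigma(\xi),\qquad P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^n}.
\]
A harmonic homeomorphism $f$ is \emph{quasiconformal} if, for some constant $K$,
\[
\max_{|h|=1}|Df(x)h|\le K\min_{|h|=1}|Df(x)h|
\]
at every point. This is the case whenever $f$ is bi-Lipschitz.

Let $\Omega$ be a convex domain and $q\in\partial\Omega$. The \emph{tangent cone} of $\Omega$ at $q$ is
\[
\cone_q=\{\lambda(y-q):\ y\in\Omega,\ \lambda>0\}.
\]
It is a half-space exactly when $\partial\Omega$ has a tangent plane at $q$. For bounded $\Omega$ we define
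\[
I(\Omega)=\sup_{q,T}\int_{\partial\Omega}\frac{\dist(y,T)}{|y-q|^n}\,d\Hn(y),
\]
where $q$ runs over $\partial\Omega$ and $T$ over the supporting hyperplanes at $q$. If $\partial\Omega\in C^{1,\alpha}$, then $\dist(y,T)\le C|y-q|^{1+\alpha}$, and so $I(\Omega)<\infty$. The same conclusion holds for Dini-smooth boundaries.

\medskip
The \emph{harmonic mapping problem}, as formulated by Iwaniec, Kovalev and Onninen \cite{IKO}, is to decide whether one given domain can be mapped onto another by a harmonic homeomorphism. For bounded convex domains in the plane the Riemann mapping theorem provides even a conformal solution, and this solution is bi-Lipschitz when the boundaries are Dini-smooth \cite{Pommerenke}. The Rad\'o--Kneser--Choquet theorem (Theorem \ref{rkc} below) provides many other solutions. Pavlovi\'c \cite{Pavlovic} proved that the quasiconformal harmonic self-mappings of the disk are bi-Lipschitz.

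Neither source of mappings is available for $n\ge3$. Conformal mappings are M\"obius transformations, and Melas \cite{Melas} and Laugesen \cite{Laugesen} showed that the Rad\'o--Kneser--Choquet theorem fails, even for the ball. There is nevertheless a substantial regularity theory. Gjokaj and Kalaj \cite{GK} proved that a quasiconformal harmonic mapping of $B$ onto a $C^{1,\alpha}$ domain is Lipschitz, and their theorem was extended in \cite{GK2,Kalaj,KalajZhong}. Lower bounds for convex targets were obtained in \cite{AM,BM}, and Kalaj and Zhu \cite{KalajZhu} proved that the Jacobian of a quasiconformal harmonic mapping in $\R^3$ has no zeros. In all of these results the mapping is given in advance. The existence problem was recently solved for spherical annuli in \cite{DLLM}, and a Kneser theorem for boundary values which admit a pluriharmonic extension is proved in \cite{KalajZhong}. We know of no earlier result which decides whether a general convex domain in space is a harmonic image of the ball, with or without a bound on the distortion.

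Our main result solves the harmonic mapping problem for bounded convex domains, together with its bi-Lipschitz version for the ball.

\begin{theorem}\label{main}
Let $n\ge3$ and let $\Omega\subset\R^n$ be a bounded convex domain.
\begin{enumerate}
\item[(a)] Every bounded convex domain $D\subset\R^n$ can be mapped onto $\Omega$ by a harmonic diffeomorphism.
\item[(b)] A bi-Lipschitz harmonic mapping of $B$ onto $\Omega$ exists if and only if $I(\Omega)<\infty$.
\item[(c)] Suppose that a quasiconformal harmonic mapping of $B$ onto $\Omega$ exists, and let $q\in\partial\Omega$. Then either $\cone_q$ is a half-space, or $\overline{\cone_q}$ contains no line and $\partial\cone_q\setminus\{0\}$ is of class $C^1$. In particular, $\partial\Omega$ has a tangent plane at all but countably many points.
\end{enumerate}
\end{theorem}

Thus every convex polytope is a harmonic diffeomorphic image of the ball, but never with bounded distortion. The Schwarz--Christoffel mappings have no quasiconformal harmonic counterpart in space. For piecewise smooth domains the quasiconformal problem is also settled.

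\begin{corollary}\label{cor}
Let $n\ge3$ and let $\Omega\ne\emptyset$ be the intersection of finitely many bounded convex domains with $C^{1,\alpha}$ boundaries. Then $\Omega$ is a quasiconformal harmonic image of $B$ if and only if $\partial\Omega$ is of class $C^1$. In that case it is also a bi-Lipschitz harmonic image of $B$.
\end{corollary}

The second alternative in (c) does occur (Example \ref{vertex}). We do not obtain a description of the quasiconformal harmonic images among all convex domains.

The starting point for (b) and (c) is the idea of \cite{GK}. There one singles out the component of $f$ which is normal to $\partial\Omega$ at a given point, and estimates it along a radius by means of the Poisson integral. Quasiconformality passes the estimate to the other components, and iteration improves the H\"older exponent. For (c) we run this loop with lower bounds. At a corner the normal component is large on a fixed portion of the boundary at every scale, so each pass increases the stretching by a definite factor. Along an edge, $f^{-1}$ would then be H\"older continuous with an exponent greater than one, which is impossible. For (b) we choose boundary values which are concentrated near the equator of $S$. Two-sided estimates of the normal component control the Jacobian near $S$, and in the rest of the ball the mapping is close to one of a few nondegenerate models.

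Some other ingredients have known antecedents. Positivity of the normal component for convex targets is used in \cite{AM}. The mapping in (a) is triangular, like the Knothe map \cite{Knothe} and the shears of Clunie and Sheil-Small \cite{CS}, and its monotonicity is proved by a sliding argument as in \cite{BN}. Planar harmonic mappings whose boundary values have jumps, as in Lemma \ref{planar}, go back at least to \cite{HS}.

Section 2 contains the auxiliary statements, and Section 3 the proof of Theorem \ref{main}. The corollary and the example are treated in Section 4.

\section{Auxiliary results}

The letters $c,C$ denote positive constants which may change from line to line. The first lemma produces harmonic functions which increase in the vertical direction.

\begin{lemma}\label{monotone}
Let $n\ge2$ and let $D=\{x:\ x'\in D',\ a_-(x')<x_n<a_+(x')\}$ be a bounded convex domain with projection $D'$. Assume that $\partial_0D=\{x\in\partial D:x'\in\partial D'\}$ has $\Hn$-measure zero. Let $\psi_-<\psi_+$ be bounded continuous functions on $D'$, with $\psi_-$ subharmonic and $\psi_+$ superharmonic. Let $u$ be the Perron solution in $D$ with the data $\psi_\pm(x')$ at $(x',a_\pm(x'))$ and $0$ on $\partial_0D$. Then $u$ attains its data continuously off $\partial_0D$, and $\partial_nu>0$ in $D$.
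\end{lemma}

\begin{proof}
The first assertion holds because convex domains are regular for the Dirichlet problem. In a bounded Lipschitz domain, boundary sets of surface measure zero have harmonic measure zero \cite{Dahlberg}. They may therefore be ignored in the maximum principle for bounded functions. This gives $\psi_-(x')\le u(x)\le\psi_+(x')$ in $D$.

For small $h>0$ consider $v(x)=u(x+he_n)-u(x)$ in the convex domain $U=D\cap(D-he_n)$. If $x\in\partial U$ and $x'\in D'$, then $x_n=a_-(x')$ or $x_n+h=a_+(x')$. The boundary value of $v$ is then $u(x+he_n)-\psi_-(x')$ or $\psi_+(x')-u(x)$, and both are nonnegative. The remaining points of $\partial U$ lie in $\partial_0D$. Hence $v\ge0$, and so $\partial_nu\ge0$. Since $\psi_-<\psi_+$, the harmonic function $\partial_nu$ is not identically zero. Therefore it is positive.
\end{proof}

If $0\in\Omega$, we denote by $p(y)=\inf\{\lambda>0:y\in\lambda\Omega\}$ the gauge of $\Omega$. It is convex, positively homogeneous and comparable to $|y|$.

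\begin{lemma}\label{gauge}
Let $\Omega$ be a bounded convex domain with $0\in\Omega$ and $I(\Omega)<\infty$. Then $p\in C^1(\R^n\setminus\{0\})$. Moreover, if
\[
b(z,s)=\max_{|y-z|\le s}\big(p(y)-Dp(z)y\big),
\]
then $\int_0^1b(z,s)s^{-2}\,ds$ is bounded for $z$ in compact subsets of $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $q\in\partial\Omega$, and let $\ell$ be a linear functional with $\ell\le p$ and $\ell(q)=1$. The function $e=p-\ell$ is convex, nonnegative and homogeneous. On $\partial\Omega$ it equals $|\ell|\dist(\cdot,T)$, where $T=\{\ell=1\}$ and $|\ell|\le C$. Let $b(s)$ be its maximum on $\overline B(q,s)$.

For $s$ less than a constant $s_1=s_1(\Omega)$, the points of $B(q,2s)$ have the form $\lambda y$ with $y\in\partial\Omega$ and $|\lambda-1|+|y-q|\le Cs$. The mean value inequality for $e$ gives
\[
b(s)\le Cs^{-n}\int_{B(q,2s)}e\le Cs^{1-n}\int_{\partial\Omega\cap B(q,Cs)}e\,d\Hn .
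\]
By Fubini's theorem, $\int_0^{s_1}b(s)s^{-2}ds\le CI(\Omega)$. Since $b$ is nondecreasing, it follows that $b(s)=o(s)$. Thus $p$ is differentiable at $q$ and $Dp(q)=\ell$. A differentiable convex function is of class $C^1$. The remaining assertion follows from homogeneity and the bound $b(s)\le Cs$.
\end{proof}

From now on $n\ge3$. We need some elementary bounds for the Poisson kernel, of the kind used in \cite[Section 2]{GK}. Let $x=r\eta$, where $\eta\in S$ and $d=1-r\le1/4$. Then $|x-\xi|^2=d^2+r|\xi-\eta|^2$, and for a unit vector $E\perp\eta$,
\[
\partial_EP=\frac{n(1-r^2)\langle\xi,E\rangle}{|x-\xi|^{n+2}},\qquad
-\partial_rP=\frac{2r}{|x-\xi|^n}+\frac{n(1-r^2)(r-\langle\xi,\eta\rangle)}{|x-\xi|^{n+2}}.
\]
Since $-d\le r-\langle\xi,\eta\rangle\le|x-\xi|$, we obtain
\begin{gather}
P\le\frac{2d}{|x-\xi|^n},\qquad|\partial_EP|\le\frac{Cd}{|x-\xi|^{n+1}},\qquad|\partial_rP|\le\frac{C}{|x-\xi|^n},\label{k1}\\
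-\partial_rP\ge|x-\xi|^{-n}\qquad\text{if }|x-\xi|\ge2\sqrt n\,d.\label{k2}
\end{gather}
The integral of $|\xi_n|^{-1/2}$ over any spherical cap of radius $s$ is at most $Cs^{n-3/2}$. Summing over dyadic rings, we get for $k\ge n$, $s>0$ and $\lambda\ge0$
\begin{equation}\label{tail}
\int_{|\xi-\eta|\ge s}\frac{1+\lambda^{1/2}|\xi_n|^{-1/2}}{|\xi-\eta|^k}\,d\sigma(\xi)\le Cs^{n-1-k}\big(1+(\lambda/s)^{1/2}\big).
\end{equation}

The next lemma describes Poisson integrals near the equator $S\cap\{\xi_n=0\}$. For a function $\gamma$ on $\R$ we write
\[
\widehat\gamma(t,y)=\frac1\pi\int_\R\frac{y\,\gamma(s)\,ds}{(t-s)^2+y^2},\qquad y>0.
\]

\begin{lemma}\label{blowup}
Let $\omega_k\to\omega$ be points of the equator and let $\lambda_k\to0^+$. Let $g_k$ be Borel functions on $S$ with $|g_k(\xi)|\le C(1+\lambda_k^{1/2}|\xi_n|^{-1/2})$. Suppose that $g_k(\xi^k)\to\gamma(t)$ whenever $|\xi^k-\omega_k|=O(\lambda_k)$ and $\xi^k_n/\lambda_k\to t\ne0$. Then
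\[
P[g_k](\omega_k+\lambda_kz)\to\widehat\gamma(z_n,-\langle z,\omega\rangle)
\]
locally uniformly in $\{\langle z,\omega\rangle<0\}$, together with all derivatives.
\end{lemma}

\begin{proof}
Let $z$ stay in a compact subset of the half-space, and let $L$ be large. By \eqref{tail}, the set $|\xi-\omega_k|\ge L\lambda_k$ contributes $O(1/L)$ to the Poisson integral. On the remaining cap we rescale by $\lambda_k$. The kernel converges uniformly to the Poisson kernel of the half-space, and dominated convergence applies to the data. Since the limiting data depend on one variable only, their Poisson integral is $\widehat\gamma$. The functions in question are harmonic and locally uniformly bounded, so their derivatives converge too.
\end{proof}

For $\gamma(t)=|t|^{-1/2}$ and $\gamma(t)=\sgn t$ the extensions are, in the polar coordinates $y+it=\varrho e^{i\vartheta}$,
\[
h_0=\sqrt2\,\varrho^{-1/2}\cos(\vartheta/2),\qquad u_0=2\vartheta/\pi .
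\]
They satisfy
\begin{equation}\label{model}
\partial_th_0\,\partial_yu_0-\partial_yh_0\,\partial_tu_0=\frac{h_0}{\pi\varrho^2}>0\qquad(y\ge0,\ \varrho>0).
\end{equation}

The following mapping will be the model for our construction on compact subsets of $B$.

\begin{lemma}\label{outer}
There is $M=M(n)>0$ such that the Jacobian of
\[
F=P\big[\big((M+|\xi_n|^{-1/2})\xi',\ \sgn\xi_n\big)\big]
\]
is positive in $B$.
\end{lemma}

\begin{proof}
The mapping $F$ commutes with the orthogonal transformations which fix $e_n$. It is therefore enough to consider points $x=x_1e_1+x_ne_n$ with $x_1\ge0$. Put
\[
h=P[|\xi_n|^{-1/2}\xi_1],\qquad u=P[\sgn\xi_n],\qquad j=\partial_1h\,\partial_nu-\partial_nh\,\partial_1u .
\]
For $x_1>0$ the symmetry gives
\[
\det DF=(M+h/x_1)^{n-2}(M\partial_nu+j).
\]
Here $h\ge0$, as one sees by pairing $\xi$ with its reflection in $\{\xi_1=0\}$. So it suffices to make $M\partial_nu+j$ positive on the closed half-disk with the point $e_1$ removed.

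The functions $h$ and $u$ are smooth on $\overline B$ off the equator. We have $\partial_nu>0$ in $B$ by Lemma \ref{monotone}, and on the two open hemispheres by Hopf's lemma. We claim that $j>0$ near $e_1$. Let $x^k\to e_1$ in the closed half-disk, and put $\lambda_k=|x^k-e_1|>0$. We may assume that $(x^k-e_1)/\lambda_k$ tends to a unit vector $z^0$. By Lemma \ref{blowup}, the functions $\lambda_k^{1/2}h(e_1+\lambda_kz)$ and $u(e_1+\lambda_kz)$ converge to $h_0$ and $u_0$, with $t=z_n$ and $y=-z_1$.

If $z^0_1<0$, the derivatives converge near $z^0$. Otherwise $z^0=\pm e_n$. Near this point the rescaled functions are uniformly bounded, and the rescaled spheres and boundary data converge smoothly. By the boundary Schauder estimates \cite[Chapter 6]{GT}, the first derivatives converge up to the boundary. In both cases $\lambda_k^{5/2}j(x^k)$ tends to the positive number \eqref{model}, which proves the claim.

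Outside a neighbourhood of $e_1$, the function $j$ is bounded and $\partial_nu$ has a positive minimum. Hence every sufficiently large $M$ will do.
\end{proof}

The models near the equator come from the classical planar theorem, for which we refer to \cite[Section 3.1]{Duren}.

\begin{theorem}[Rad\'o--Kneser--Choquet]\label{rkc}
The Poisson integral of a homeomorphism of the unit circle onto the boundary of a bounded convex planar domain is a diffeomorphism of the disk onto that domain.
\end{theorem}

We use the notation $\rho_\kappa(t)=\sqrt{\kappa^2+t^2}$.

\begin{lemma}\label{planar}
Let $\Omega$ be a bounded convex domain with $0\in\Omega$ and $\pm e_n\in\partial\Omega$. For $\kappa\ge0$ and a point $\omega$ of the equator define
\[
\Gamma(t)=(\Gamma_1(t),\Gamma_2(t))=\frac{(\rho_\kappa^{-1/2},\ t/\rho_\kappa)}{p\big((\kappa/\rho_\kappa)^{1/2}\omega+(t/\rho_\kappa)e_n\big)},\qquad\rho_\kappa=\rho_\kappa(t).
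\]
Then $\widehat\Gamma_1>0$, and the Jacobian of $\widehat\Gamma$ has no zeros in the half-plane.
\end{lemma}

\begin{proof}
The first assertion is clear. If $\kappa=0$, then $\widehat\Gamma=(h_0,u_0)$ and \eqref{model} applies.

Let $\kappa>0$, and consider the convex domain $\Sigma=\{(a_1,a_2):a_1>0,\ a_1\omega+a_2e_n\in\Omega\}$. The function $t\rho_\kappa^{-1/2}$ increases from $-\infty$ to $\infty$. Hence $(\kappa^{1/2}\Gamma_1,\Gamma_2)$ is a homeomorphism of $\R$ onto the arc $\partial\Sigma\cap\{a_1>0\}$, whose endpoints are $(0,\pm1)$. Transfer this function to the unit circle by a M\"obius transformation. By changing it on shrinking arcs around the image of $\infty$, we obtain homeomorphisms of the circle onto $\partial\Sigma$. Their Poisson integrals $g_k$ converge locally uniformly to the extension $g$ of the original function.

Let $\ell\ne0$ be a linear functional on $\R^2$. By Theorem \ref{rkc}, the holomorphic functions $\partial_z(\ell\circ g_k)$ have no zeros. The function $\ell\circ g$ is not constant, because the arc does not lie on a line. By Hurwitz's theorem, $\partial_z(\ell\circ g)$ has no zeros. Since $\ell$ was arbitrary, $Dg$ is invertible everywhere.
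\end{proof}

We turn to the preparations for part (c). A homeomorphism $f$ of $\R^n$ is \emph{$\Theta$-quasisymmetric}, where $\Theta$ is a homeomorphism of $[0,\infty)$, if
\[
|x-y|\le t|x-z|\quad\Longrightarrow\quad|f(x)-f(y)|\le\Theta(t)|f(x)-f(z)|.
\]
The following facts are standard; see \cite[Sections 17 and 35]{Vaisala} and \cite[Chapters 10 and 11]{Heinonen}.

\begin{theorem}\label{qs}
A quasiconformal mapping of $B$ onto $B$ which fixes $0$ extends to a quasisymmetric homeomorphism of $\R^n$. Every sequence of $\Theta$-quasisymmetric homeomorphisms $F_k$ of $\R^n$ with $F_k(0)=0$ and $|F_k(e_1)|=1$ has a subsequence which converges locally uniformly, together with the inverses, to a $\Theta$-quasisymmetric homeomorphism of $\R^n$.
\end{theorem}

Call a convex domain \emph{admissible} if it equals $f(G)$, where $G$ is a ball or a half-space and $f$ is a quasisymmetric homeomorphism of $\R^n$ which is harmonic in $G$.

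\begin{lemma}\label{tangent}
If $\Omega$ is admissible and $q\in\partial\Omega$, then $\cone_q$ is admissible, with $G$ a half-space.
\end{lemma}

\begin{proof}
Let $\Omega=f(G)$ and $\zeta=f^{-1}(q)$, and let $\HH$ be the tangent cone of $G$ at $\zeta$. Put
\[
s_k=|f(\zeta+e_1/k)-q|,\qquad F_k(z)=\frac{f(\zeta+z/k)-q}{s_k}.
\]
By Theorem \ref{qs} we may assume that $F_k$ converges to a quasisymmetric homeomorphism $F$. The domains $k(G-\zeta)$ exhaust $\HH$, and their images $(\Omega-q)/s_k$ exhaust $\cone_q$. Hence $F$ is harmonic in $\HH$, $F(\HH)\subset\overline{\cone_q}$ and $F^{-1}(\cone_q)\subset\overline\HH$. Both $\HH$ and $\cone_q$ are the interiors of their closures, so $F(\HH)=\cone_q$.
\end{proof}

The last lemma is the iteration announced in the introduction.

\begin{lemma}\label{growth}
Let $F$ be a $\Theta$-quasisymmetric homeomorphism of $\R^n$ which is harmonic in $\HH=\{z_n>0\}$. Suppose that $F(\HH)=q+\cone$, where $\cone$ is an open convex cone with apex $0$ which is not a half-space. Put $\zeta=F^{-1}(q)$ and $L(r)=\max_{|z-\zeta|=r}|F(z)-q|$. There are $c>0$ and $\gamma\in(0,1)$, depending only on $n$, $\Theta$ and $\cone$, such that
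\[
|F(z)-q|\ge cL(1)|z-\zeta|^{1-\gamma}\qquad\text{for }|z-\zeta|\le1 .
\]
\end{lemma}

\begin{proof}
Choose a unit vector $\nu$ with $\langle y,\nu\rangle>0$ on $\cone$. Since $\cone$ is not a half-space, there is a unit vector $e\in\partial\cone$ with $2\mu:=\langle e,\nu\rangle>0$. The normal component $v=\langle F-q,\nu\rangle$ is positive and harmonic in $\HH$.

The preimage of the ray $\{q+se:s\ge0\}$ is a connected unbounded subset of $\partial\HH$ which contains $\zeta$. So for every $r>0$ it contains a point $z_r$ with $|z_r-\zeta|=r$. Fix $t\in(0,1/2]$ with $\Theta(t)\le\mu$. For $z$ in the disk $\Delta_r=\partial\HH\cap B(z_r,tr)$, quasisymmetry gives $|F(z)-F(z_r)|\le\mu|F(z_r)-q|$. Therefore
\[
v(z)\ge\mu|F(z_r)-q|\ge\mu L(r)/\Theta(1),\qquad z\in\Delta_r.
\]

The disks $\Delta_{4^{-i}}$ are disjoint. For $i\le j$, the harmonic measure of $\Delta_{4^{-i}}$ at the point $\zeta+4^{-j}e_n$ is at least $c\,4^{i-j}$. The function $v$ dominates the Poisson integral of its boundary values, and $v(\zeta+re_n)\le L(r)$. Writing $a_j=4^jL(4^{-j})$ and $A_j=a_0+\dots+a_j$, we conclude that
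\[
a_j\ge c_1A_j\qquad(j\ge0)
\]
for some $c_1\in(0,1)$. Thus $A_j\ge(1+c_1)A_{j-1}$, and by iteration $a_j\ge c_1(1+c_1)^ja_0$. Define $\gamma$ by $4^\gamma=1+c_1$. If $4^{-j}\le|z-\zeta|<4^{1-j}$, then
\[
\Theta(1)|F(z)-q|\ge L(4^{-j})\ge c_14^{-j(1-\gamma)}L(1),
\]
and the lemma follows.
\end{proof}

\section{Proof of the main result -- Theorem \ref{main}}

\subsection*{Proof of (a)}
We prove the statement for all $n\ge1$ by induction. For $n=1$ an affine mapping will do.

Let $n\ge2$. The normal to $\partial D$ exists $\Hn$-almost everywhere. By Fubini's theorem there is a direction which is orthogonal to the normal only on a set of measure zero. After a rotation of $D$ this direction is $e_n$, and then $\Hn(\partial_0D)=0$. Write
\[
\Omega=\{y:\ y'\in\Omega',\ \varphi_-(y')<y_n<\varphi_+(y')\},
\]
where $\varphi_-$ is convex and $\varphi_+$ is concave. By the induction hypothesis there is a harmonic diffeomorphism $g$ of $D'$ onto $\Omega'$.

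Since $\varphi_+$ is an infimum of affine functions, $\psi_+=\varphi_+\circ g$ is superharmonic. Likewise $\psi_-=\varphi_-\circ g$ is subharmonic. Let $u$ be the function from Lemma \ref{monotone}, and put $f(x)=(g(x'),u(x))$. This mapping is harmonic, and its Jacobian $\partial_nu\cdot\det Dg$ has no zeros. It takes the vertical chord of $D$ over $x'$ bijectively onto the vertical chord of $\Omega$ over $g(x')$. Hence it is a diffeomorphism of $D$ onto $\Omega$. \qed

\subsection*{Proof of the necessity in (b)}
Let $f:B\to\Omega$ be harmonic, onto and $L$-bi-Lipschitz. It extends to a bi-Lipschitz mapping of the closures. Let $T$ be a supporting hyperplane at $q=f(\eta)$, $\eta\in S$. The function $v=\dist(f,T)$ is harmonic and nonnegative, and $v(\eta)=0$. Hence
\[
\int_S\frac{(1+r)v(\xi)}{|r\eta-\xi|^n}\,d\sigma(\xi)=\frac{v(r\eta)}{1-r}\le L .
\]
Fatou's lemma, followed by the change of variables $y=f(\xi)$, gives $I(\Omega)\le C(n,L)$. \qed

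\subsection*{Proof of the sufficiency in (b)}
Assume that $I(\Omega)<\infty$. After a similarity we may assume that $0\in\Omega$ and $\pm e_n\in\partial\Omega$. Let $M$ be the constant from Lemma \ref{outer}. Unless stated otherwise, constants depend only on $n$ and $\Omega$.

\smallskip
\textbf{Step 1. The boundary values.}
For $0<\delta\le1/2$ define
\begin{gather*}
w(t)=\delta^{1/2}\big(M+\rho_\delta(t)^{-1/2}\big),\qquad
W(\xi)=\Big(w(\xi_n)\xi',\ \frac{\xi_n}{\rho_\delta(\xi_n)}\Big),\\
\Phi=\frac{W}{p(W)},\qquad f=P[\Phi].
\end{gather*}
We will show that $f$ is the required mapping when $\delta$ is small.

Considering $|\xi_n|\ge\delta$ and $|\xi_n|\le\delta$ separately, we see that $c\le|W|\le C$ on $S$. By Lemma \ref{gauge}, $\Phi$ is of class $C^1$. The mapping $W$ takes each meridian into the half-plane which contains it. Along the meridian, with $t=\xi_n$, the slope
\[
\frac{W_n}{|W'|}=\frac{t}{\delta^{1/2}\big(M\rho_\delta(t)+\rho_\delta(t)^{1/2}\big)\sqrt{1-t^2}}
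\]
increases strictly from $-\infty$ to $\infty$. Hence $\Phi$ is a homeomorphism of $S$ onto $\partial\Omega$.

Let $Z$ be a skew-symmetric matrix with $Ze_n=0$. The rotations $e^{sZ}$ commute with $W$ and with the Poisson integral. Differentiating in $s$, we obtain
\begin{equation}\label{rot}
Df(x)Zx=P[Y_Z](x),\qquad Y_Z(\xi):=D\Phi(\xi)Z\xi=Z\Phi-\big(Dp(\Phi)Z\Phi\big)\Phi .
\end{equation}

\smallskip
\textbf{Step 2. Normalization at a point of the sphere.}
Fix $\eta=\cos\tau\,\omega+\sin\tau\,e_n\in S$, where $\omega$ lies on the equator and $|\tau|\le\pi/2$. Let $E_1,\dots,E_{n-2}$ be an orthonormal basis of $\{\omega,e_n\}^\perp$, and let $E_{n-1}=-\sin\tau\,\omega+\cos\tau\,e_n$. Put
\[
\rho=\rho_\delta(\eta_n),\qquad R=(\delta/\rho)^{1/2}\le1,\qquad A=\diag(R^{-1},\dots,R^{-1},1).
\]
The definition of $W$, which makes sense on all of $\R^n$, gives
\begin{align}
|A\Phi(\xi)|&\le C\big(1+\rho^{1/2}|\xi_n|^{-1/2}\big)&&(\xi\in S),\label{far}\\
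|D^jW(\xi)|\le|D^j(AW)(\xi)|&\le C\rho^{-j}&&(|\xi-\eta|\le\rho/2,\ j=0,1,2).\label{near}
\end{align}
For \eqref{near}, note that $\rho/2\le\rho_\delta(\xi_n)\le3\rho/2$ in the indicated ball.

Let $\ell=Dp(W(\eta))$, so that $\ell\le p$ and $\{\ell=1\}$ is the tangent plane of $\partial\Omega$ at $\Phi(\eta)$. Consider the vectors
\[
U_i=A\partial_{E_i}\Phi(\eta)\ \ (i\le n-2),\qquad U_{n-1}=\rho A\partial_{E_{n-1}}\Phi(\eta),\qquad U_n=A\Phi(\eta).
\]
At $\eta$ we have $p(W)D\Phi=DW-\Phi\,\ell(DW)$. Also $\partial_{E_i}W=wE_i$ for $i\le n-2$, where $w=w(\eta_n)$ satisfies $R\le w\le CR$. Together with \eqref{near}, this shows that $|U_i|\le C$ for all $i$.

The vectors $W$ and $\partial_{E_{n-1}}W$ lie in the plane spanned by $\omega$ and $e_n$. With $t=\sin\tau$, their determinant in this plane is
\[
\cos^2\tau\Big(\frac{w\delta^2}{\rho^3}+\frac{Rt^2}{2\rho^3}\Big)+\frac{wt^2}{\rho}\ge\frac{R}{2\rho}.
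\]
Consequently $|\det(U_1,\dots,U_n)|\ge\frac12p(W(\eta))^{-n}\ge c$. The functional $\ell\circ A^{-1}$ vanishes on $U_1,\dots,U_{n-1}$ and equals $1$ on $U_n$. Therefore
\begin{equation}\label{det}
|\det(U_1,\dots,U_{n-1},AX)|\ge c|\ell(X)|\qquad(X\in\R^n).
\end{equation}

Next we expand $\Phi$ at $\eta$. By \eqref{near}, $|W(\xi)-W(\eta)|\le C_0|\xi-\eta|/\rho$ for $|\xi-\eta|\le\rho/2$. Fix a small constant $s_0$ such that $\ell(W)\ge c$ for $|\xi-\eta|\le s_0\rho$. In this ball
\[
\Phi=\frac{W}{\ell(W)}-\frac{p(W)-\ell(W)}{\ell(W)p(W)}\,W .
\]
After multiplication by $A$, the first term has second derivatives bounded by $C\rho^{-2}$. The second term is then bounded by $Cb(W(\eta),C_0|\xi-\eta|/\rho)$. Put
\[
\xi^\perp=\xi-\langle\xi,\eta\rangle\eta,\qquad\Phi_1(\xi)=\Phi(\eta)+D\Phi(\eta)\xi^\perp,\qquad\beta(s)=s^2+b(W(\eta),C_0s).
\]
Since $|\xi-\eta-\xi^\perp|=|\xi-\eta|^2/2$ on $S$, we get for $\xi\in S$ with $|\xi-\eta|\le s_0\rho$
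\begin{equation}\label{taylor}
|A(\Phi-\Phi_1)(\xi)|\le C\beta\Big(\frac{|\xi-\eta|}{\rho}\Big),\qquad
0\le1-\ell(\Phi(\xi))\le C\beta\Big(\frac{|\xi-\eta|}{\rho}\Big).
\end{equation}
By Lemma \ref{gauge}, $Dp$ is uniformly continuous on compact subsets of $\R^n\setminus\{0\}$. So there is a nondecreasing function $\theta(s)\ge s$ with $\theta(0^+)=0$, independent of $\eta$ and $\delta$, such that $|Dp(W(\xi))-\ell|\le\theta(s)$ for $|\xi-\eta|\le s\rho\le s_0\rho$, and
\begin{equation}\label{beta}
\beta(s)\le Cs\theta(s)\quad(s\le s_0),\qquad\int_0^{s_0}\frac{\beta(s)}{s^2}\,ds\le C.
\end{equation}

\smallskip
\textbf{Step 3. The Jacobian near the sphere.}
For $x=r\eta$ and $d=1-r$, let $N(x)$ be the matrix with the columns
\[
N_i=A\partial_{E_i}f(x)\ \ (i\le n-2),\qquad N_{n-1}=\rho A\partial_{E_{n-1}}f(x),\qquad N_n=\rho A\partial_rf(x).
\]
We claim that there are constants $\varepsilon,\delta_0>0$ such that
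\begin{equation}\label{layer}
|N(x)|\le C,\quad|\det N(x)|\ge c\qquad\text{whenever }\delta\le\delta_0\text{ and }d\le\varepsilon\rho .
\end{equation}
Assume that $d\le\varepsilon\rho$ with $\varepsilon$ small. The constants in (i)--(iv) below do not depend on $\varepsilon$.

(i) \emph{The last column is bounded.} We have
\[
A\partial_rf(x)=\int_S\partial_rP(x,\xi)\,A(\Phi(\xi)-\Phi(\eta))\,d\sigma(\xi).
\]
By \eqref{k1}, \eqref{tail} and \eqref{far}, the set $|\xi-\eta|\ge s_0\rho$ contributes at most $C/\rho$. On the remaining cap we may replace $\Phi(\eta)$ by $\Phi_1(\xi)$, because $\partial_rP$ depends only on $\langle\xi,\eta\rangle$. By \eqref{taylor} and \eqref{beta}, this part is at most
\[
C\int_0^{s_0\rho}\beta(s/\rho)s^{-2}\,ds\le C/\rho .
\]
Thus $|N_n|\le C$.

(ii) \emph{Its normal component is bounded below.} Put $v=1-\ell(\Phi)\ge0$. Then
\[
\ell(\partial_rf(x))=\int_S\big(-\partial_rP(x,\xi)\big)v(\xi)\,d\sigma(\xi).
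\]
On the set $S_0$ where $|x-\xi|<2\sqrt n\,d$, we have $v\le C\theta(C\varepsilon)d/\rho$ by \eqref{taylor} and \eqref{beta}. So $S_0$ contributes at most $C\theta(C\varepsilon)/\rho$ in absolute value. Off $S_0$, the integrand is at least $v(\xi)|x-\xi|^{-n}$ by \eqref{k2}.

Choose the sign so that $\ell(\pm e_n)\le0$. For $\Lambda\ge1$, on the cap $S_1=\{\xi\in S:\pm\xi_n\ge\Lambda\delta\}$ we have
\[
|W(\xi)\mp e_n|\le M\delta^{1/2}+\Lambda^{-1/2}+\Lambda^{-2}.
\]
Fix $\Lambda$ large, and then $\delta_0\le1/(4\Lambda)$ small, so that $v\ge1/2$ on $S_1$ for $\delta\le\delta_0$. For small $\varepsilon$ the sets $S_0$ and $S_1$ are then disjoint. The distance from $\eta$ to $S_1$ is at most $C(|\eta_n|+\Lambda\delta)\le C\rho$. Hence $S_1$ contains a set of measure at least $c\rho^{n-1}$ on which $|x-\xi|\le C\rho$. It follows that
\[
\rho\,\ell(\partial_rf(x))\ge c-C\theta(C\varepsilon).
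\]

(iii) \emph{The meridional column.} Let $E\perp\eta$ be a unit vector. The mapping $\Phi_1$ is affine, so it equals its own Poisson integral. Therefore
\[
\rho A\big(\partial_Ef(x)-\partial_E\Phi(\eta)\big)=\rho\int_S\partial_EP(x,\xi)\,A(\Phi-\Phi_1)(\xi)\,d\sigma(\xi).
\]
Let $s\le s_0$. By \eqref{k1}, \eqref{taylor} and \eqref{beta}, the cap $|\xi-\eta|\le s\rho$ contributes at most
\[
C\theta(s)\int_Sd\,|x-\xi|^{-n}d\sigma(\xi)\le C\theta(s).
\]
Outside this cap,
\[
|A(\Phi-\Phi_1)|\le C\big(1+\rho^{1/2}|\xi_n|^{-1/2}+|\xi-\eta|/\rho\big),
\]
and by \eqref{tail} the contribution is at most $C\varepsilon s^{-5/2}$. Thus
\begin{equation}\label{columns}
|N_i-U_i|\le C\big(\theta(s)+\varepsilon s^{-5/2}\big)
\end{equation}
for $i=n-1$. If $|\eta_n|\ge1/2$, then $\rho\ge1/2$, and the same argument gives \eqref{columns} for all $i\le n-1$.

(iv) \emph{The remaining columns.} Let $|\eta_n|<1/2$ and $i\le n-2$. Apply \eqref{rot} to
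\begin{equation}\label{Zi}
Z=Z_i=E_i\omega^T-\omega E_i^T .
\end{equation}
Since $Z\eta=\cos\tau\,E_i$, we have
\[
P[AY_Z](x)=r\cos\tau\,N_i,\qquad AY_Z(\eta)=\cos\tau\,U_i.
\]
The matrices $A$ and $Z$ commute, so $|AY_Z|\le C|A\Phi|$ on $S$. For $|\xi-\eta|\le s\rho$, the formula for $Y_Z$ and \eqref{near} give $|AY_Z(\xi)-AY_Z(\eta)|\le C\theta(s)$. Using \eqref{k1}, \eqref{tail} and \eqref{far} outside this cap, we obtain
\[
|rN_i-U_i|\le C\big(\theta(s)+\varepsilon s^{-3/2}\big).
\]
Since $1-r\le2\varepsilon$, the estimate \eqref{columns} holds in this case too.

By (i), (ii), \eqref{det} and \eqref{columns},
\[
|\det N|\ge c-C\big(\theta(C\varepsilon)+\theta(s)+\varepsilon s^{-5/2}\big)
\]
as long as the last bracket is at most $1$. Choosing first $s$ and then $\varepsilon$ small, we get \eqref{layer}. From now on $\varepsilon$ is fixed.

\smallskip
\textbf{Step 4. The Jacobian in the rest of the ball.}
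We show that $\det Df$ has no zeros in $B$ when $\delta$ is small. Suppose, to the contrary, that $\delta_k\to0$ and that the corresponding mappings $f_k=P[\Phi^k]$ have singular differentials at points $x^k=(1-d_k)\eta^k$. By \eqref{layer},
\begin{equation}\label{deep}
d_k>\varepsilon\rho_{\delta_k}(\eta^k_n).
\end{equation}
After passing to a subsequence, one of the following cases occurs.

\emph{First case: $x^k\to x\in B$.} Multiply the first $n-1$ coordinates of $\Phi^k$ by $\delta_k^{-1/2}$. Since $p(\pm e_n)=1$, the resulting functions converge off the equator to $((M+|\xi_n|^{-1/2})\xi',\sgn\xi_n)$. They are dominated by $C|\xi_n|^{-1/2}$. Their Poisson integrals therefore converge, together with the derivatives, to the mapping $F$ of Lemma \ref{outer}. This gives $\det DF(x)=0$, a contradiction.

\emph{Second case: $d_k\to0$.} By \eqref{deep}, $\delta_k$ and $\eta^k_n$ are $O(d_k)$. Let $\omega_k$ be the point of the equator nearest to $\eta^k$. We may assume that
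\[
\omega_k\to\omega,\qquad\delta_k/d_k\to\kappa\ge0,\qquad\eta^k_n/d_k\to t_0 .
\]
Then $(x^k-\omega_k)/d_k\to-\omega+t_0e_n$. Let $A_k$ be the matrix which multiplies the first $n-1$ coordinates by $(d_k/\delta_k)^{1/2}$ and keeps the last one. We have
\[
|A_k\Phi^k(\xi)|\le C\big(1+d_k^{1/2}|\xi_n|^{-1/2}\big).
\]
The functions $A_k\Phi^k$ satisfy the hypotheses of Lemma \ref{blowup} with $\lambda_k=d_k$. Their limit is $\Gamma_1\omega+\Gamma_2e_n$, where $\Gamma$ is as in Lemma \ref{planar}. By these two lemmas, the vectors
\[
A_kDf_k(x^k)(d_k\omega),\qquad A_kDf_k(x^k)(d_ke_n)
\]
converge to a basis of the plane $\Pi$ spanned by $\omega$ and $e_n$.

Let $E_1,\dots,E_{n-2}$ be an orthonormal basis of $\Pi^\perp$, and define $Z_i$ by \eqref{Zi}. Denote by $Y^k_{Z_i}$ the function in \eqref{rot} which corresponds to $\Phi^k$. By \eqref{rot} and the continuity of $Dp$, the functions $A_kY^k_{Z_i}$ also satisfy the hypotheses of Lemma \ref{blowup}. Their limit is the sum of $\Gamma_1E_i$ and a function with values in $\Pi$. Hence $A_kDf_k(x^k)Z_ix^k$ converges to the sum of $\widehat\Gamma_1(t_0,1)E_i$ and a vector in $\Pi$, where $\widehat\Gamma_1(t_0,1)>0$.

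We have found $n$ vectors in the range of $A_kDf_k(x^k)$ which converge to a basis of $\R^n$. So $Df_k(x^k)$ is invertible for large $k$, again a contradiction.

\smallskip
\textbf{Step 5. Conclusion.}
Fix $\delta\le\delta_0$ for which $\det Df$ has no zeros. The strong maximum principle, applied to the supporting functionals of $\Omega$, gives $f(B)\subset\Omega$. Since $f(S)=\partial\Omega$, the mapping $f:B\to\Omega$ is a proper local diffeomorphism, and hence a covering. As $\Omega$ is simply connected, $f$ is a diffeomorphism.

For this fixed $\delta$, the quantities $\rho$ and $R$ are bounded above and below. By \eqref{layer}, $Df$ and $(Df)^{-1}$ are bounded for $|x|\ge1-\varepsilon\delta$. They are bounded on the rest of $B$ by compactness. Both $B$ and $\Omega$ are convex, so $f$ and $f^{-1}$ are Lipschitz. \qed

\subsection*{Proof of (c)}
Let $f:B\to\Omega$ be quasiconformal, harmonic and onto. We may assume that $f(0)=0$. The mapping $\Psi(x)=|x|x/p(x)$ is a bi-Lipschitz homeomorphism of $\R^n$ which takes $B$ onto $\Omega$. Applying Theorem \ref{qs} to $\Psi^{-1}\circ f$, we see that $\Omega$ is admissible. By Lemma \ref{tangent}, its tangent cones, and the tangent cones of those cones, are images of a half-space under mappings of the kind considered in Lemma \ref{growth}.

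Let $\cone=F(\HH)$ be any of these cones. We claim that \emph{if $\overline\cone$ contains a line, then $\cone$ is a half-space}. Suppose not, and let the unit vector $e$ be the direction of the line. Then $\cone=se+\cone$ for all $s\in\R$. So Lemma \ref{growth} applies at each of the points $q=se$, with the same $c$ and $\gamma$.

Put $\zeta(s)=F^{-1}(se)$. The corresponding numbers $L(1)$ have a positive lower bound for $0\le s\le1$, by continuity. Hence, for $s,s'\in[0,1]$ close enough to each other,
\[
|\zeta(s)-\zeta(s')|\le C|s-s'|^{1/(1-\gamma)} .
\]
The exponent is greater than one, so $\zeta$ is constant on $[0,1]$. This contradicts the injectivity of $F^{-1}$ and proves the claim.

Now let $q\in\partial\Omega$, and suppose that $\cone_q$ is not a half-space. By the claim, $\overline{\cone_q}$ contains no line. If $y\in\partial\cone_q\setminus\{0\}$, then the closure of the tangent cone of $\cone_q$ at $y$ contains the line $\R y$. By the claim again, this tangent cone is a half-space. Thus the convex surface $\partial\cone_q\setminus\{0\}$ has a tangent plane everywhere, and so it is of class $C^1$.

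Finally, if $\overline{\cone_q}$ contains no line, then the cone of outer normals to $\Omega$ at $q$ has nonempty interior. These interiors are disjoint for different points $q$. Hence there are at most countably many such points. \qed

\section{Proof of Corollary \ref{cor} and an example}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Omega=\Omega_1\cap\dots\cap\Omega_m$. Each tangent cone of $\Omega$ is an intersection of finitely many half-spaces. If the closure of such a cone contains no line, then it has an extreme ray. This ray lies in at least $n-1\ge2$ facets, so the boundary of the cone is not $C^1$ along it. Therefore, if $\Omega$ is a quasiconformal harmonic image of $B$, Theorem \ref{main}(c) shows that all tangent cones are half-spaces. This means that $\partial\Omega\in C^1$.

Conversely, let $\partial\Omega\in C^1$ and $0\in\Omega$. The gauge is $p=\max_ip_i$, where $p_i$ is the gauge of $\Omega_i$. At every point $y\ne0$ we have $Dp(y)=Dp_i(y)$ for some $i$. Since $Dp$ is continuous, a segment which avoids $0$ is covered by the $m$ closed sets $\{Dp=Dp_i\}$. It can therefore be divided into at most $m$ pieces, each having both endpoints in one of these sets. So $Dp$ is locally $\alpha$-H\"older continuous. Thus $\partial\Omega\in C^{1,\alpha}$ and $I(\Omega)<\infty$, and Theorem \ref{main}(b) applies.
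\end{proof}

We finish by showing that conical points cannot be excluded in Theorem \ref{main}(c).

\begin{example}\label{vertex}
For $0<a\le1$ put
\[
g_a(s)={}_2F_1\big(1-a,a+n-1;\tfrac{n+1}2;\tfrac{1-s}2\big),\qquad
h_a(s)={}_2F_1\big(-a,a+n-2;\tfrac{n-1}2;\tfrac{1-s}2\big),
\]
and
\[
F_a(x)=\big(|x|^{a-1}g_a(s)x',\ |x|^ah_a(s)\big),\qquad s=x_n/|x| .
\]
By Gegenbauer's equation, $F_a$ is harmonic off the ray $\{te_n:t\le0\}$. It depends analytically on $a$, and $F_1$ is the identity. By homogeneity, $|x|^{1-a}DF_a(x)$ tends to the identity matrix as $a\to1$, uniformly on $\{x_n\ge0\}\setminus\{0\}$. So for $a<1$ close to $1$ the symmetric part of $DF_a$ is positive definite, and $F_a$ is injective and quasiconformal in the upper half-space.

Let $\Omega=F_a(B(e_n/2,1/2))$. On the boundary of this ball we have $s=|x|$. Hence $\partial\Omega$ is obtained by rotating the curve
\[
(X,Y)=s^a\big(\sqrt{1-s^2}\,g_a(s),\ h_a(s)\big),\qquad0\le s\le1,
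\]
about the vertical axis. For $a=1$ this curve is a semicircle. The expression $X'Y''-X''Y'$ equals $s^{2a-2}$ times a function which is smooth in $(a,s)$ near $(1,0)$ and has the value $2$ at that point. Away from $s=0$ the curve converges smoothly to the semicircle as $a\to1$. Thus, for $a$ close to $1$, it has positive curvature, and its tangent directions are uniformly close to those of the semicircle.

The initial slope $h_a(0)/g_a(0)$ is positive. Indeed, $h_a(1)=1$, and if $h_a$ had a zero in $[0,1)$, then $|x|^ah_a(s)$ would be a positive harmonic function in a cone contained in a half-space, with zero boundary values and sublinear growth. This is excluded by the Phragm\'en--Lindel\"of principle.

It follows that $\Omega$ is a convex domain with a conical point at $0$, and it is a quasiconformal harmonic image of a ball. By Lemma \ref{gauge} and Theorem \ref{main}(b), it is not a bi-Lipschitz harmonic image of a ball.
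\end{example}

\begin{thebibliography}{99}

\bibitem{AM} K. Astala, V. Manojlovi\'c, \emph{On Pavlovi\'c's theorem in space}, Potential Anal. 43 (2015), 361--370.

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BM} V. Bo\v zin, M. Mateljevi\'c, \emph{Bounds for Jacobian of harmonic injective mappings in $n$-dimensional space}, arXiv:1502.00457.

\bibitem{CS} J. Clunie, T. Sheil-Small, \emph{Harmonic univalent functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. 9 (1984), 3--25.

\bibitem{Dahlberg} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288.

\bibitem{DLLM} B. Deng, J. Li, Y. Liu, X.-N. Ma, \emph{The higher-dimensional Nitsche conjecture: sharp bounds and rigidity}, arXiv:2608.27303.

\bibitem{Duren} P. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press, 2004.

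\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GK} A. Gjokaj, D. Kalaj, \emph{Quasiconformal harmonic mappings between the unit ball and a spatial domain with $C^{1,\alpha}$ boundary}, arXiv:2005.05667.

\bibitem{GK2} A. Gjokaj, D. Kalaj, \emph{Lipschitz regularity of harmonic quasiconformal maps between Lyapunov domains in $\R^n$}, arXiv:2602.05436.

\bibitem{Heinonen} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{HS} W. Hengartner, G. Schober, \emph{Harmonic mappings with given dilatation}, J. London Math. Soc. 33 (1986), 473--483.

\bibitem{IKO} T. Iwaniec, L. V. Kovalev, J. Onninen, \emph{The harmonic mapping problem and affine capacity}, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011), 1017--1030.

\bibitem{Kalaj} D. Kalaj, \emph{A Lewy-type theorem for pluriharmonic mappings in $\mathbb{C}^2$ and bi-Lipschitz quasiconformal harmonic maps}, arXiv:2608.11948v2.

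\bibitem{KalajZhong} D. Kalaj, D. Zhong, \emph{Local and global invertibility of pluriharmonic mappings}, arXiv:2608.11948 (later version).

\bibitem{KalajZhu} D. Kalaj, J.-F. Zhu, \emph{A Lewy theorem for harmonic quasiregular mappings in three-space}, arXiv:2607.04720.

\bibitem{Knothe} H. Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. 4 (1957), 39--52.

\bibitem{Laugesen} R. S. Laugesen, \emph{Injectivity can fail for higher-dimensional harmonic extensions}, Complex Variables Theory Appl. 28 (1996), 357--369.

\bibitem{Melas} A. D. Melas, \emph{An example of a harmonic map between Euclidean balls}, Proc. Amer. Math. Soc. 117 (1993), 857--859.

\bibitem{Pavlovic} M. Pavlovi\'c, \emph{Boundary correspondence under harmonic quasiconformal homeomorphisms of the unit disk}, Ann. Acad. Sci. Fenn. Math. 27 (2002), 365--372.

\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

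\bibitem{Vaisala} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

\end{document}
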